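\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intromain}{Theorem \ref{main}}
\newtheorem*{introgl}{Corollary \ref{gln}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{eg}{Example}
\newtheorem*{rem}{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tV}{\widetilde{V}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
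\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title{Semisimple unramified principal series of split $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which unramified principal series representations of a split reductive $p$-adic group are semisimple. The answer is given in terms of a prehomogeneous vector space attached to the inducing character. This space must be a product of spaces of non-square matrices, symplectic vectors, skew-symmetric matrices of odd size, and half-spinors for $\Spin_{10}$. In each case, we find exactly which characters in the Weyl group orbit give a semisimple representation.
\end{abstract}

\section{Introduction}

The unramified principal series are among the basic representations of a split reductive $p$-adic group. Their composition factors are precisely the irreducible representations with an Iwahori-fixed vector, and by work of Borel~\cite{Bor} and Casselman~\cite{Cas} they may be studied as modules $M(t)$ over an affine Hecke algebra. Here $t$ runs over a maximal torus of the dual group $G$. The composition factors of $M(t)$ are described by the theory of Kazhdan--Lusztig~\cite{KL} and Ginzburg~\cite{CG}, and depend only on the Weyl group orbit of $t$. The submodule structure varies within the orbit, and is much less well understood.

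Kato~\cite{Ka82} determined when $M(t)$ is irreducible. If $t$ is unitary then $M(t)$ is semisimple, and its decomposition is governed by the $R$-groups studied by Keys~\cite{Key}. If $t$ is regular then, by Rodier's work~\cite{Rod}, $M(t)$ has a unique irreducible quotient, so it can be semisimple only when it is irreducible.

For singular non-unitary $t$, new behaviour appears. Reeder~\cite{Ree} studied the additional intertwining operators that arise there. It is well known that the principal series $1\times|\cdot|\times 1$ of $\GL_3$ is a direct sum of two irreducible representations. Nam, Segal and Silberman~\cite{NSS} gave conditions under which a principal series splits into two pieces induced from a Levi subgroup of semisimple rank one, and found examples for every simply connected simple group of rank at least two. These pieces need not be semisimple, and to our knowledge the semisimple principal series have not been classified, even for $\GL_n$.

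Here we give this classification for all split groups. Let $q$ be the order of the residue field, let $G_t$ be the identity component of the centraliser of $t$, and let $V$ be the $q$-eigenspace of $t$ on the Lie algebra of $G$. We write $V=\bigoplus_\alpha V_\alpha$ as a sum of irreducible $G_t$-modules, and let $V_\alpha^+$ and $V_\alpha^-$ be the spans of the positive and negative root vectors in $V_\alpha$.

\begin{intromain}
The module $M(t)$ is semisimple if and only if no simple factor of $G_t$ acts non-trivially on two of the summands $V_\alpha$, and each summand is of one of the following kinds.
\begin{itemize}
\item[\textup{(M)}] $V_\alpha=\C^a\otimes\C^b$ for $\SL_a\times\SL_b$, with $1\le a<b$, and $V_\alpha^+=\bigoplus_{i=1}^a e_i\otimes U_i$ with $\C^b\supsetneq U_1\supsetneq\dots\supsetneq U_a\supsetneq 0$.
\item[\textup{(S)}] $V_\alpha=\C^{2m}$ for $\Sp_{2m}$, with $m\geq 2$, and both $V_\alpha^+$ and $V_\alpha^-$ are non-zero.
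\item[\textup{(P)}] $V_\alpha=\bigwedge^2\C^{2k+1}$ for $\SL_{2k+1}$, with $k\ge2$, and both $V_\alpha^+$ and $V_\alpha^-$ meet the open orbit.
\item[\textup{(E)}] $V_\alpha$ is a half-spin module for $\Spin_{10}$, both $V_\alpha^+$ and $V_\alpha^-$ meet the open orbit, and $V_\alpha^+$ is not stable under the standard Levi subgroup of type $D_4$.
\end{itemize}
\end{intromain}

The conditions involving open orbits are made explicit in Proposition~\ref{skew} and \S\ref{sec:spinor}. For general linear groups, the theorem takes the following form.

\begin{introgl}
Let $G=\GL_n(\C)$ and $t=(t_1,\dots,t_n)$. Then $M(t)$ is semisimple if and only if the following hold for every $z\in\C^\times$.
\begin{enumerate}
\item If $z$ and $qz$ both occur in $t$ then, in the subsequence formed by these two values, one of them has the other on both sides of each of its occurrences, as its immediate neighbours.
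\item If $q^{-1}z$, $z$ and $qz$ all occur in $t$, then $z$ occurs exactly once.
\end{enumerate}
\end{introgl}

The paper is organised as follows. In Section~\ref{sec:background} we attach a marked Dynkin diagram to $t$, and recall the geometric description of the Hecke algebra. In Section~\ref{sec:one} we treat the four basic cases, in which the diagram has one marked node. We prove the main theorem in Section~\ref{sec:general}. The key step is to construct an endomorphism of degree two from any pair of adjacent orbits in $V$ whose dimensions differ by one. We show that this endomorphism is not nilpotent, whereas semisimplicity of $M(t)$ would force it to be. Section~\ref{sec:gl} specialises the result to $\GL_n$. Two case-by-case arguments are postponed to Section~\ref{sec:calc}.

\section{Background}\label{sec:background}

Throughout, $q$ is a prime power, and all modules, sheaves and cohomology groups have complex coefficients. Simple roots are numbered as in Bourbaki.

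\subsection{Affine Hecke algebras}

Let $G$ be a connected complex reductive group with Lie algebra $\g$, maximal torus $T$, character lattice $X$, roots $\Phi$, positive roots $\Phi^+$ and Weyl group $W$. The affine Hecke algebra $\HH=\HH(G)$ has a basis $\{T_w\theta_x\mid w\in W,\ x\in X\}$. The $T_w$ span the finite Hecke algebra, with $(T_s-q)(T_s+1)=0$, the $\theta_x$ span a copy $\mathcal A$ of $\C[T]$, and
\[
\theta_xT_s-T_s\theta_{sx}=(q-1)\frac{\theta_x-\theta_{sx}}{1-\theta_{-\beta}}
\]
for each simple reflection $s=s_\beta$. For $t\in T$, the \emph{principal series module} is $M(t)=\HH\otimes_{\mathcal A}\C_t$. The centre of $\HH$ is $\mathcal A^W$, and we write $\HH_t$ for the quotient of $\HH$ at the central character of $M(t)$.

For a split $p$-adic group with dual group $G$ and residue field of order $q$, taking Iwahori-fixed vectors identifies the unramified principal series, together with their submodule lattices, with the modules $M(t)$~\cite{Bor,Cas}.

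Let $\HH'$ be the subalgebra spanned by the $T_w\theta_x$ with $x\in\Z\Phi$. The restriction of $M(t)$ to $\HH'$ is a principal series module for the adjoint group of $G$.

\begin{lem}\label{isogeny}
\begin{enumerate}
\item $M(t)$ is semisimple over $\HH$ if and only if it is semisimple over $\HH'$.
\item If $x(t)$ is a positive real number for every $x\in X$, then $M(t)$ has the same submodules over $\HH$ as over $\HH'$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $\theta_x$ with $x\in X^W$ act on $M(t)$ by scalars, and $\HH$ is a crossed product of $\HH'\otimes\C[X^W]$ by the finite group $X/(\Z\Phi+X^W)$. So (i) follows from the theorems of Clifford and Maschke. For (ii), the central element $z_x=\sum_{w\in W}\theta_{-wx}$ acts by a positive scalar, and $\theta_xz_x\in\HH'$. Hence the two algebras have the same image in $\operatorname{End}_\C M(t)$.
\end{proof}

Thus semisimplicity of $M(t)$ depends only on the values of the roots at $t$, and we are free to change $G$ without changing its root system.

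\subsection{Marked diagrams}

Fix $t\in T$, and let $\Phi_k=\{\beta\in\Phi\mid\beta(t)=q^k\}$. The group $G_t$ has root system $\Phi_0$, and we let $B_t$ be its Borel subgroup with roots $\Phi_0\cap\Phi^+$. We set
\[
V=\bigoplus_{\beta\in\Phi_1}\g_\beta,\qquad V^\pm=\bigoplus_{\beta\in\Phi_1\cap\pm\Phi^+}\g_\beta.
\]
Then $V^+$ is $B_t$-stable. By an \emph{orbit} we mean a $G_t$-orbit in $V$. There are finitely many orbits~\cite{KL}.

Let $\Psi=\Phi\cap\Z(\Phi_0\cup\Phi_1)$, and define $\deg\colon\Psi\to\Z$ by $\beta(t)=q^{\deg\beta}$. The roots of positive degree, together with $\Phi_0\cap\Phi^+$, form a positive system in $\Psi$. Let $\Delta$ be its base. Every root in $\Phi_0\cup\Phi_1$ is a combination of elements of $\Delta$ of degree at most one, and $\Phi_0\cup\Phi_1$ spans $\Psi$. Hence $\Delta=\Delta_0\sqcup\Delta_1$ with $\Delta_k\subseteq\Phi_k$.

\begin{defn}
The \emph{marked diagram} of $t$ is the Dynkin diagram $\Gamma$ of $\Delta$, with the nodes of $\Delta_1$ marked. For $\alpha\in\Delta_1$, we let $\Gamma_\alpha$ be the connected component containing $\alpha$ of the subdiagram on $\Delta_0\cup\{\alpha\}$, and we let $\Psi_\alpha$ be the corresponding root subsystem.
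\end{defn}

Let $V_\alpha$ be the sum of the $\g_\beta$ with $\beta\in\Psi_\alpha\cap\Phi_1$. Then $V=\bigoplus_{\alpha\in\Delta_1}V_\alpha$, and $V_\alpha$ is the irreducible $G_t$-module with lowest weight $\alpha$~\cite{ABS}. The simple factors of $G_t$ acting non-trivially on $V_\alpha$ correspond to the components of $\Gamma_\alpha\setminus\{\alpha\}$. Since $\Delta$ is linearly independent, the centre of $G_t$ acts on the summands $V_\alpha$ by arbitrary independent scalars. We set $V_\alpha^\pm=V_\alpha\cap V^\pm$.

\subsection{Admissible diagrams}

\begin{defn}\label{admissible}
We call $\Gamma$ \emph{admissible} if the $\Gamma_\alpha$ are pairwise disjoint and each pair $(\Gamma_\alpha,\alpha)$ appears in the following table, which also defines an integer $r_\alpha$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|c}
Type&$(\Gamma_\alpha,\alpha)$&$V_\alpha$&$r_\alpha$\\\hline
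M&$(A_n,\alpha_i)$, $2i\ne n+1$; \ $(B_n,\alpha_n)$, $n\ge2$;&$\C^a\otimes\C^b$, $a<b$&$a$\\
&$(C_n,\alpha_{n-1})$, $n\ge4$; \ $(F_4,\alpha_3)$; \ $(G_2,\alpha_1)$&&\\
S&$(C_{m+1},\alpha_1)$, $m\ge2$&$\C^{2m}$&$1$\\
P&$(D_{2k+1},\alpha_{2k})$, $(D_{2k+1},\alpha_{2k+1})$, $k\ge2$&$\bigwedge^2\C^{2k+1}$&$k$\\
E&$(E_6,\alpha_1)$, $(E_6,\alpha_6)$&half-spin, $\C^{16}$&$2$
\end{tabular}
\end{center}
\end{defn}

In type M, let $e_1,\dots,e_a$ be a weight basis of $\C^a$, ordered from highest weight to lowest. Since $V_\alpha^+$ is $B_t$-stable, it equals $\bigoplus_ie_i\otimes U_i$ for some subspaces $U_1\supseteq\dots\supseteq U_a$ of $\C^b$.

\begin{defn}\label{balanced}
We call $V_\alpha^+$ \emph{balanced} if the following condition holds.
\begin{itemize}
\item In type M: $\C^b\supsetneq U_1\supsetneq\dots\supsetneq U_a\supsetneq0$.
\item In types S and P: both $V_\alpha^+$ and $V_\alpha^-$ meet the open orbit of $V_\alpha$.
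\item In type E: both $V_\alpha^+$ and $V_\alpha^-$ meet the open orbit of $V_\alpha$, and $V_\alpha^+$ is not stable under the standard Levi subgroup of type $D_4$ in $\Spin_{10}$.
\end{itemize}
\end{defn}

\begin{rem}
These conditions are unchanged if we replace $\Phi^+$ by $-\Phi^+$, or $t$ by $t^{-1}$. The conventions in the literature for Satake parameters, and for Theorem~\ref{geom} below, differ by such replacements. They therefore have no effect on our results.
\end{rem}

In each of the four types, the orbits in $V_\alpha$ form a chain $O_0=\{0\},O_1,\dots,O_{r_\alpha}$. In type M, $O_j$ consists of the tensors of rank $j$, and in type P of those of rank $2j$. In type S, $O_1=V_\alpha\setminus\{0\}$. In type E, $O_1$ is the $11$-dimensional variety of non-zero pure spinors.

\begin{lem}\label{simplyconn}
In each of the four types, every orbit is simply connected.
\end{lem}

\begin{proof}
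In type M, $O_j$ is the complement of a closed subset of codimension $b-j+1\geq2$ in a vector bundle over the Grassmannian of $j$-planes in $\C^a$. In type P, consider the pairs $(F,\omega)$ with $F\subseteq\C^{2k+1}$ of dimension $2j+1$ and $\omega\in\bigwedge^2F$ of rank $2j$. They form the complement of a closed subset of codimension three in a vector bundle over a Grassmannian, and this variety fibres over $O_j$ with connected fibres. In types S and E, the complement of the open orbit has codimension at least two. Finally, $O_1$ in type E is a $\C^\times$-bundle over the spinor variety whose Euler class generates the second integral cohomology group.
\end{proof}

We write $\IC(O)$ for the perverse intersection cohomology complex of $\overline O$ with constant coefficients. The following values are those of Kazhdan--Lusztig polynomials for Hermitian symmetric spaces (cf.~\cite{Boe}).

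\begin{prop}[{\cite[\S1]{LR}}]\label{stalks}
In types M and P, the stalk of $\IC(O_j)$ at $0$ has Euler characteristic $\pm\binom{r_\alpha}{j}$.
\end{prop}

\subsection{The geometric realisation}\label{sec:geom}

For the rest of this section, $G$ is semisimple and simply connected. Let $\tV$ be the variety of pairs $(x,\mathfrak b)$, where $\mathfrak b$ is a $t$-stable Borel subalgebra of $\g$ and $x\in V\cap\mathfrak b$. Let $\mu\colon\tV\to V$ be the projection, and let $Z=\tV\times_V\tV$. Each connected component of $\tV$ has the form $\tV_c=G_t\times^{B_t}V_c$ for a $B_t$-stable subspace $V_c$ of $V$. The component $\tV_+$ determined by $\Phi^+$ is $G_t\times^{B_t}V^+$. We set
\[
\LL=\bigoplus_c\mu_*\C_{\tV_c}[\dim\tV_c].
\]
By the decomposition theorem, $\LL=\bigoplus_{\mathcal F}L(\mathcal F)\otimes\mathcal F$, where $\mathcal F$ runs over a set of simple perverse sheaves and the $L(\mathcal F)$ are non-zero graded vector spaces.

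\begin{thm}\label{geom}
\begin{enumerate}
\item \textup{\cite[Proposition 8.1.5, Theorem 8.6.7]{CG}} There are algebra isomorphisms $\HH_t\cong H_*^{BM}(Z)\cong\Ext^*(\LL,\LL)$. The image of $\mathcal A$ is $\bigoplus_cH^*(\tV_c)$, and the identity element $e$ of $H^*(\tV_+)$ is the idempotent of the generalised weight $t$.
\item \textup{\cite[Theorem 8.6.12]{CG}} The $L(\mathcal F)$ are the simple $\HH_t$-modules. The radical of $\HH_t$ is $\bigoplus\Hom(L(\mathcal F),L(\mathcal F'))\otimes\Ext^{>0}(\mathcal F,\mathcal F')$.
\item \textup{\cite[Theorem 7.12]{KL}, \cite[\S8.8]{CG}} For every orbit $O$, the sheaf $\IC(O)$ occurs among the $\mathcal F$.
\item \textup{\cite{DLP}} The fibres of $\mu$ have no homology in odd degrees.
\end{enumerate}
\end{thm}

We abbreviate $L(\IC(O))$ to $L(O)$.

\begin{defn}
A subspace $U\subseteq V$ is \emph{inert} if, for all orbits $O,O'$ and all $k>0$, every morphism $\IC(O)\to\IC(O')[k]$ induces the zero map on $H_c^*(U,-)$.
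\end{defn}

The morphisms here are taken in the ordinary derived category. So inertness depends only on $V$, its partition into orbits, and $U$.

\begin{lem}\label{criterion}
\begin{enumerate}
\item Let $U\subseteq V$ be a $B_t$-stable subspace. Then $H_c^*(U,\IC(O))$ lies in degrees of a single parity, which is independent of $U$. Its dimension is the absolute value of the Euler characteristic of the stalk $\IC(O)_0$.
\item We have $[M(t):L(O)]=\dim H_c^*(V^+,\IC(O))$.
\item If every orbit is simply connected, then the $L(O)$ are all the simple $\HH_t$-modules, and $M(t)$ is semisimple if and only if $V^+$ is inert.
\end{enumerate}
\end{lem}

\begin{proof}
The variety $\tV_c\times_VU$ is a vector bundle over each Bruhat cell of $G_t/B_t$, so it is paved by affine spaces. Thus $H_c^*(U,\mu_*\C_{\tV_c})$ lies in even degrees. Some shift of $\IC(O)$ is a summand of some $\mu_*\C_{\tV_c}$, which gives the parity statement. The scalars act freely on $U\setminus\{0\}$ and preserve the orbits, so $U\setminus\{0\}$ contributes nothing to the Euler characteristic. This proves (i).

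By Theorem~\ref{geom}(i), $M(t)\cong\HH_te\otimes_{H^*(\tV_+)}\C$, and by adjunction $\HH_te\cong H^*(\tV_+,\mu^!\LL)$. Let $i\colon V^+\to V$ be the inclusion. The fibration $\tV_+\to G_t/B_t$ has simply connected base, and its fibre cohomology is $H^*(V^+,i^!\LL)$ up to a shift. For each summand $\mu_*\C_{\tV_c}$, the paving above shows that the Leray spectral sequence degenerates. Restriction to a fibre therefore gives an isomorphism of $\HH_t$-modules
\[
M(t)\cong H^*(V^+,i^!\LL)=\bigoplus_{\mathcal F}L(\mathcal F)\otimes H^*(V^+,i^!\mathcal F).
\]
Since $\IC(O)$ is self-dual, $H^*(V^+,i^!\IC(O))$ is dual to $H_c^*(V^+,\IC(O))$, which proves (ii). If every orbit is simply connected, then every $\mathcal F$ is of the form $\IC(O)$. Part (iii) now follows from the description of the radical in Theorem~\ref{geom}(ii) and Verdier duality.
\end{proof}

\begin{lem}\label{dense}
If $M(t)$ is semisimple, then both $V^+$ and $V^-$ meet the open orbit.
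\end{lem}

\begin{proof}
Let $O$ be the open orbit, so that $\IC(O)=\C_V[\dim V]$. By Lemma~\ref{criterion}(ii), $L(O)$ is a composition factor of $M(t)$, and hence a quotient. So $eL(O)\ne0$, which means that a shift of $\C_V$ is a summand of $\mu_*\C_{\tV_+}$. The latter is supported on $G_tV^+$, and so $G_tV^+=V$. The automorphism $T_s\mapsto q-1-T_s$, $\theta_x\mapsto\theta_{-x}$ of $\HH$ shows that $M(t^{-1})$ is also semisimple. Applying the same argument to $t^{-1}$, followed by a Chevalley involution, gives the statement for $V^-$.
\end{proof}

\subsection{The equivariant Ext algebra}

We will also use the graded algebra
\[
A=\Ext^*_{G_t}(\LL,\LL)\cong H_*^{G_t,BM}(Z),
\]
computed in the equivariant derived category. Algebras of this kind were studied by Lusztig~\cite{Lus} and Kato~\cite{Ka17}, and the following properties are standard. Let $S=H^*_{G_t}(\tV_+)\subseteq eAe$. This is a polynomial ring generated in degree two, and we write $S^+$ for its augmentation ideal.

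\begin{lem}\label{equivariant}
\begin{enumerate}
\item $Ae$ is a graded free right $S$-module of finite rank. The quotient $Ae/AeS^+$ is isomorphic to $M(t)$, on which $A$ acts through the forgetful map $A\to\HH_t$.
\item $Ae$ is a faithful left $A$-module.
\item For every $G_t$-stable open subset $\Omega\subseteq V$, the map $A\to\Ext^*_{G_t}(\LL|_\Omega,\LL|_\Omega)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
Each variety $\tV_c\times_V\tV_{c'}$ is filtered by vector bundles over the $G_t$-orbits in $(G_t/B_t)^2$, and these orbits are affine bundles over $G_t/B_t$. Hence $A$ is free over $H^*_{G_t}(\mathrm{pt})$, the module $Ae$ is free of finite rank over $S$, and $\HH_t=A/H^{>0}_{G_t}(\mathrm{pt})A$. This gives (i).

Since $V^T=0$, the set $\tV^T$ is finite and $Z^T=\tV^T\times\tV^T$. By the localisation theorem, $A$ becomes a full matrix algebra after extending scalars to the fraction field of $H_T^*(\mathrm{pt})$. As $A$ and $Ae$ are torsion-free, the annihilator of $Ae$ is zero. This gives (ii).

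The part of $Z$ lying over the orbit of $x$ has the same equivariant homology, up to an even shift, as $\mu^{-1}(x)\times\mu^{-1}(x)$ with the action of the stabiliser of $x$. This vanishes in odd degrees by Theorem~\ref{geom}(iv). The same then holds over any locally closed union of orbits, and (iii) follows from the long exact sequence.
\end{proof}

\section{One marked node}\label{sec:one}

In this section we show that, in each of the four types, $V_\alpha^+$ is inert in $V_\alpha$ if and only if it is balanced. We may test this in any group which produces the same space, orbits and subspace. One such group has root system $\Psi_\alpha$ and positive roots $\Phi^+\cap\Psi_\alpha$, so we assume that $V=V_\alpha$. By Lemmas~\ref{isogeny}, \ref{simplyconn} and~\ref{criterion}, $V^+$ is then inert if and only if $M(t)$ is semisimple. We will always choose $t$ as in Lemma~\ref{isogeny}(ii), so that the length of $M(t)$ may be computed in the simply connected group.

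We begin with the example mentioned in the introduction, which is the smallest case of the decompositions in~\cite{NSS}. We write $\times$ for induction of modules over the algebras $\HH(\GL_n)$, and $[i]$ for the one-dimensional $\HH(\GL_1)$-module of weight $q^i$. The module $[0]\times[1]$ has two one-dimensional composition factors $\sigma$ and $\sigma'$, whose weights have exponents $(0,1)$ and $(1,0)$. Zelevinsky's irreducibility criterion for products of segments~\cite[Theorems 4.2 and 9.7]{Zel} shows that
\begin{equation}\label{commute}
\rho\times[i]\ \text{ is simple and isomorphic to }\ [i]\times\rho,\qquad\text{for }\rho\in\{\sigma,\sigma'\},\ i\in\{0,1\}.
\end{equation}

\begin{lem}\label{three}
If $\{i,j\}=\{0,1\}$, then $[i]\times[j]\times[i]\cong(\sigma\times[i])\oplus(\sigma'\times[i])$.
\end{lem}

\begin{proof}
By \eqref{commute}, the two modules on the right are the composition factors of the module on the left. They are not isomorphic, since only one of them has a weight with exponents $(i,i,j)$. Both have a weight with exponents $(i,j,i)$, so both are quotients of $[i]\times[j]\times[i]$ by Frobenius reciprocity.
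\end{proof}

\begin{prop}\label{matrices}
In types M and S, $V^+$ is inert if and only if it is balanced.
\end{prop}

\begin{proof}
The orbits and the balance condition in type S are those of type M with $a=1$ and $b=2m$, so it suffices to treat type M.

We take $G=\GL_{a+b}$ and $t=(q^{i_1},\dots,q^{i_{a+b}})$, where the word $i_1\dots i_{a+b}$ has $a$ ones and $b$ zeros. Then $U_m$ is spanned by the basis vectors indexed by the zeros to the right of the $m$th one. Up to isomorphism, every chain $U_1\supseteq\dots\supseteq U_a$ arises in this way. The subspace $V^+$ is balanced exactly when each one in the word has a zero immediately on either side. By Proposition~\ref{stalks} and Lemma~\ref{criterion}, $M(t)$ has length $2^a$.

Suppose that $V^+$ is balanced. We apply Lemma~\ref{three} to a subword $010$, and then use \eqref{commute} to move the resulting factor $\sigma$ or $\sigma'$ to the left of all the letters. This replaces $010$ by $0$, and each remaining one still has a zero on either side. Repeating this, we obtain
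\[
M(t)\cong\bigoplus_{\rho_1,\dots,\rho_a\in\{\sigma,\sigma'\}}\rho_1\times\dots\times\rho_a\times[0]^{\times(b-a)}.
\]
There are $2^a$ non-zero summands, so each is simple.

Conversely, suppose that $V^+$ is inert. By Lemma~\ref{dense}, both $V^+$ and $V^-$ contain tensors of rank $a$, so $U_a\ne0$ and $U_1\ne\C^b$. Consider the resolution
\[
p\colon\{(\ell,x)\mid\ell\in\PP(\C^a),\ x\in\ell\otimes\C^b\}\longrightarrow\overline{O_1}.
\]
It is small, since $2(a-1)<a+b-1$, and so $\IC(O_1)=p_*\C[a+b-1]$. The hyperplane class $h$ of $\PP(\C^a)$ thus defines a morphism $\IC(O_1)\to\IC(O_1)[2]$. As $V^+$ is inert, $h$ acts as zero on $H_c^*(Y)$, where $Y=p^{-1}(V^+)$, and hence on $H_*^{BM}(Y)$.

Let $F_m=\langle e_1,\dots,e_m\rangle$. For $\ell\in\PP(F_m)\setminus\PP(F_{m-1})$, the fibre of $Y$ over $\ell$ is $\ell\otimes U_m$. So $Y$ is paved by affine spaces $Y_1,\dots,Y_a$, and $\overline{Y_m}$ is the total space of $\mathcal O(-1)\otimes U_m$ over $\PP(F_m)$. The classes $[\overline{Y_m}]$ form a basis of $H_*^{BM}(Y)$. If $U_{m-1}=U_m$, then $h\cap[\overline{Y_m}]=[\overline{Y_{m-1}}]\ne0$, a contradiction. Hence $V^+$ is balanced.
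\end{proof}

For type P, we take $G=\SO_{2N}$ with $N=2k+1$, and use coordinates in which the positive roots are $e_i\pm e_j$ for $i<j$. The function $\deg$ is conjugate under $W$ to a fundamental coweight at a spin node. So we may take $t=(q^{\varepsilon_1},\dots,q^{\varepsilon_N})$ with each $\varepsilon_i=\pm\frac12$. The roots in $\Phi_1$ are the $2\varepsilon_ie_i+2\varepsilon_je_j$, and they correspond to the basis vectors $v_i\wedge v_j$ of $\bigwedge^2\C^N$. For $i<j$, the vector $v_i\wedge v_j$ lies in $V^+$ if $\varepsilon_i>0$, and in $V^-$ otherwise.

\begin{prop}\label{skew}
In type P, the following are equivalent.
\begin{enumerate}
\item $V^+$ is inert.
\item $V^+$ is balanced.
\item $\varepsilon_{2m}=-\varepsilon_{2m-1}$ for $1\le m\le k$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{dense} shows that (i) implies (ii).

Suppose that (ii) holds. An element of $V^+$ of rank $2k$ has a non-zero principal Pfaffian of size $2k$. So there are $k$ disjoint pairs $i<j$ with $\varepsilon_i>0$, and these cover all but one index. Among $\varepsilon_1,\dots,\varepsilon_{2m}$, the negative terms therefore outnumber the positive terms by at most one. As $2m$ is even, they do not outnumber them at all. The same argument for $V^-$ gives the opposite inequality. Thus $\varepsilon_1+\dots+\varepsilon_{2m}=0$ for every $m\le k$, which is (iii).

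Suppose that (iii) holds. We shift all exponents in \eqref{commute} and Lemma~\ref{three} by $-\frac12$. For an $\HH(\GL_{N-1})$-module $\pi$, we write $\pi\rtimes[\varepsilon]$ for the $\HH$-module induced from the module $\pi\otimes[\varepsilon]$ for the standard Levi subgroup $\GL_{N-1}\times\GL_1$. We claim that
\begin{equation}\label{move}
(\pi\times[\eta]\times[-\eta])\rtimes[\varepsilon]\cong\bigoplus_{\rho\in\{\sigma,\sigma'\}}(\pi\times\rho)\rtimes[\varepsilon]
\end{equation}
for all $\HH(\GL_{N-3})$-modules $\pi$ and all $\eta,\varepsilon\in\{\pm\frac12\}$. If $\varepsilon=\eta$, this follows from Lemma~\ref{three} by inducing in stages through $\GL_N$. The case $\varepsilon=-\eta$ follows on twisting by the diagram automorphism, which fixes $\HH(\GL_{N-1})$ and inverts the last coordinate of $T$.

We now apply \eqref{move} $k$ times, each time using \eqref{commute} to move $\rho$ to the left of the remaining letters. This gives
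\[
M(t)\cong\bigoplus_{\rho_1,\dots,\rho_k\in\{\sigma,\sigma'\}}(\rho_1\times\dots\times\rho_k)\rtimes[\varepsilon_N].
\]
By Proposition~\ref{stalks} and Lemma~\ref{criterion}, $M(t)$ has length $2^k$. So each summand is simple, and (i) holds.
\end{proof}

\begin{prop}\label{spinors}
In type E, $V^+$ is inert if and only if it is balanced. The stalks of $\IC(O_0)$, $\IC(O_1)$ and $\IC(O_2)$ at $0$ have Euler characteristics $\pm1$, $\pm2$ and $\pm1$.
\end{prop}

The proof is a comparison of degrees, which we carry out in Section~\ref{sec:calc}. Together with Lemma~\ref{criterion}(i), the results of this section give the following.

\begin{thm}\label{onenode}
Let $(\Gamma_\alpha,\alpha)$ be of type M, S, P or E. Then $V_\alpha^+$ is inert in $V_\alpha$ if and only if it is balanced. In either case, $\dim H_c^*(V_\alpha^+,\IC(O_j))=\binom{r_\alpha}{j}$.
\end{thm}

\section{General diagrams}\label{sec:general}

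We now allow $t$ to be arbitrary. In the language of Definitions~\ref{admissible} and~\ref{balanced}, our main result is as follows.

\begin{thm}\label{main}
The module $M(t)$ is semisimple if and only if the marked diagram of $t$ is admissible and $V_\alpha^+$ is balanced for every marked node $\alpha$.
\end{thm}

By Lemma~\ref{isogeny}, we may assume throughout this section that $G$ is semisimple and simply connected. We first deal with admissible diagrams.

\begin{prop}\label{product}
Suppose that $\Gamma$ is admissible. Then $M(t)$ is semisimple if and only if every $V_\alpha^+$ is balanced.
\end{prop}

\begin{proof}
Since the $\Gamma_\alpha$ are disjoint, the image of $G_t$ in $\GL(V)$ is the product of its images in the groups $\GL(V_\alpha)$. So the orbits in $V$ are products of orbits in the $V_\alpha$. They are simply connected by Lemma~\ref{simplyconn}, and their intersection cohomology complexes are external tensor products. By the K\"unneth formula, the Ext groups between these complexes, and their compactly supported cohomology on $V^+=\bigoplus V_\alpha^+$, are the corresponding tensor products.

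A tensor product of homogeneous morphisms has positive degree exactly when one of its factors does. Since the spaces $H_c^*(V_\alpha^+,\IC(O_j))$ are non-zero, $V^+$ is inert if and only if every $V_\alpha^+$ is inert. The result follows from Lemma~\ref{criterion}(iii) and Theorem~\ref{onenode}.
\end{proof}

It remains to exclude all other diagrams.

\begin{defn}
We say that $V$ \emph{has a stable divisor} if there are orbits $O$ and $O'$ with $O'\subset\overline O$ and $\dim O'=\dim O-1$.
\end{defn}

Given such a pair, Theorem~\ref{geom}(iii) and the equivariant decomposition theorem allow us to choose idempotents $f,f'\in A$ of degree zero which project $\LL$ onto a single shifted copy of $\IC(O)$ and of $\IC(O')$, respectively.

\begin{lem}\label{endomorphism}
There are homogeneous elements $u\in f'Af$ and $v\in fAf'$ such that $uv$ has degree two and is not nilpotent.
\end{lem}

\begin{proof}
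Let $d=\dim O$ and $Y=O\cup O'$. Then $Y$ is open in $\overline O$, so it is closed in the open set $\Omega=V\setminus(\overline O\setminus Y)$. By Lemma~\ref{equivariant}(iii), it suffices to construct $u$ and $v$ over $\Omega$.

Let $\nu\colon\widetilde Y\to Y$ be the normalisation. Every $G_t$-orbit in $\widetilde Y$ has codimension at most one, while the singular locus is $G_t$-stable and has codimension at least two. So $\widetilde Y$ is smooth, and $\IC(O)|_\Omega=\nu_*\C_{\widetilde Y}[d]$. Choose an orbit $D$ in $\nu^{-1}(O')$. It is a smooth closed divisor in $\widetilde Y$, and $D\to O'$ is a finite covering. We define equivariant morphisms
\begin{align*}
v&\colon\C_{O'}[d-1]\longrightarrow\nu_*\C_D[d-1]\longrightarrow\nu_*\C_{\widetilde Y}[d+1],\\
u&\colon\nu_*\C_{\widetilde Y}[d+1]\longrightarrow\nu_*\C_D[d+1]\longrightarrow\C_{O'}[d+1],
\end{align*}
where the four arrows are pullback, the Gysin map, restriction and trace. Then $uv\in H^2_{G_t}(O')$ is the trace of $c_1(\mathcal N)$, where $\mathcal N$ is the normal bundle of $D$ in $\widetilde Y$.

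We evaluate this class on a one-parameter subgroup. Fix $x\in O'$. By the graded Jacobson--Morozov theorem (see~\cite[\S2]{KL}), $x$ lies in an $\mathfrak{sl}_2$-triple $(x,h,x^-)$ with $h\in\operatorname{Lie}G_t$ and $\operatorname{Ad}(t)x^-=q^{-1}x^-$; if $x=0$ we take the zero triple. Let $\phi$ be the cocharacter of $G_t$ with derivative $h$. Choose $n\ge1$ and a central cocharacter $\delta$ of $G_t$ which acts on $V$ with weight $2n$. Then $\kappa=\delta\phi^{-n}$ fixes $x$. The normal space to $O'$ in $V$ at $x$ is isomorphic to $V\cap\ker\operatorname{ad}x^-$, on which $h$ has non-positive eigenvalues. So all weights of $\kappa$ on this normal space are positive.

Let $\mathcal I$ be the ideal sheaf of $O'$ in $\Omega$, and $\mathcal I_D$ that of $D$ in $\widetilde Y$. At the generic point of $D$ we have $\mathcal I\mathcal O_{\widetilde Y}=\mathcal I_D^m$ for some $m\geq1$. As $D$ is a single orbit, this holds at every point of $D$. We obtain an equivariant surjection
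\[
(\nu|_D)^*(\mathcal I/\mathcal I^2)\longrightarrow\mathcal I_D^m/\mathcal I_D^{m+1}=\mathcal N^{-m}.
\]
Each of the finitely many points $y\in D$ above $x$ is fixed by $\kappa$. If $w_y$ is the weight of $\kappa$ on $\mathcal N_y$, then the surjection shows that $mw_y$ is a weight on the normal space at $x$. Hence $w_y>0$.

The ring homomorphism $H^*_{G_t}(O')\to H^*_{\C^\times}(\{x\})=\C[\xi]$ determined by $\kappa$ sends $uv$ to $(\sum_yw_y)\xi\ne0$. So $uv$ is not nilpotent.
\end{proof}

\begin{thm}\label{obstruction}
If $V$ has a stable divisor, then $M(t)$ is not semisimple.
\end{thm}

\begin{proof}
Suppose that $M(t)$ is semisimple, and let $u$ and $v$ be as in Lemma~\ref{endomorphism}. The idempotent $f$ kills every simple $\HH_t$-module except $L(O)$, and $f'$ kills every one except $L(O')$. So $u=f'uf$ and $v=fvf'$ kill every simple module, and hence kill $M(t)$.

Let $P=Ae$. By Lemma~\ref{equivariant}(i), both $u$ and $v$ map $P$ into $PS^+$. They commute with the right action of $S$, so
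\[
(uv)^kP\subseteq P(S^+)^{2k}\qquad\text{for all }k\ge1.
\]
If $d_0$ is the lowest degree of $P$, then the right-hand side lies in degrees at least $d_0+4k$. But $(uv)^k$ raises degrees by only $2k$. For large $k$ it therefore kills each member of a finite homogeneous $S$-basis of $P$, and so kills $P$. By Lemma~\ref{equivariant}(ii), $(uv)^k=0$, a contradiction.
\end{proof}

\begin{prop}\label{diagrams}
If $\Gamma$ is not admissible, then $V$ has a stable divisor.
\end{prop}

We prove Proposition~\ref{diagrams} in Section~\ref{sec:calc}. Together with Theorem~\ref{obstruction} and Proposition~\ref{product}, it completes the proof of Theorem~\ref{main}.

The multiplicities can be read off from Lemma~\ref{criterion}(ii), Theorem~\ref{onenode} and the K\"unneth formula.

\begin{cor}\label{multiplicities}
Suppose that $G$ is semisimple and simply connected, and that $M(t)$ is semisimple. Then the distinct simple summands of $M(t)$ are indexed by the tuples $(j_\alpha)_{\alpha\in\Delta_1}$ with $0\le j_\alpha\le r_\alpha$. The summand indexed by $(j_\alpha)$ has multiplicity $\prod_\alpha\binom{r_\alpha}{j_\alpha}$. In particular, the length of $M(t)$ is a power of two.
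\end{cor}

\section{General linear groups}\label{sec:gl}

For $\GL_n$, the conditions of Theorem~\ref{main} can be checked directly on the sequence of Satake parameters.

\begin{cor}\label{gln}
Let $G=\GL_n(\C)$ and $t=(t_1,\dots,t_n)$. Then $M(t)$ is semisimple if and only if the following hold for every $z\in\C^\times$.
\begin{enumerate}
\item If $z$ and $qz$ both occur in $t$ then, in the subsequence formed by these two values, one of them has the other on both sides of each of its occurrences, as its immediate neighbours.
\item If $q^{-1}z$, $z$ and $qz$ all occur in $t$, then $z$ occurs exactly once.
\end{enumerate}
\end{cor}

\begin{proof}
Let $E_z$ be the $z$-eigenspace of $t$ in $\C^n$. Then $G_t=\prod_z\GL(E_z)$, and the $V_\alpha$ are the non-zero spaces $\Hom(E_z,E_{qz})$. Condition (ii) says that no simple factor of $G_t$ acts non-trivially on two of them. As in the proof of Proposition~\ref{matrices}, condition (i) says that each $V_\alpha$ is of type M and that $V_\alpha^+$ is balanced.
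\end{proof}

\begin{eg}
The module $[0]\times[1]\times[0]\times[1]\times[0]$ is semisimple of length four, with one simple summand occurring twice. The module $[0]\times[2]\times[1]\times[0]\times[2]$ is the direct sum of four distinct simple modules. The module
\[
[0]\times[2]\times[1]\times[0]\times[2]\times[1]\times[0]\times[2]
\]
satisfies condition (i), but it fails condition (ii) and so is not semisimple.
\end{eg}

\section{Proof of Propositions~\ref{spinors} and~\ref{diagrams}}\label{sec:calc}

\subsection{Proof of Proposition~\ref{spinors}}\label{sec:spinor}

Here $G$ is of type $E_6$, and $V$ is a half-spin module for $\Spin_{10}$. After applying a diagram automorphism if necessary, the weights of $V$ are the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. We label each weight by the set of positions of its minus signs. The \emph{depth} of a weight is the height of its difference from the highest weight $\varnothing$. The depths are as follows.
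\[
\begin{array}{c|ccccccccccc}
\text{depth}&0&1&2&3&4&5&6&7&8&9&10\\\hline
&\varnothing&45&35&25&15&14&13&12&1245&1235&1234\\
&&&&34&24&23&2345&1345&&&
\end{array}
\]
The $B_t$-stable subspaces of $V$ are the spans $U_I$ of the upward-closed sets $I$ of weights. The spinor variety $\mathbb S=\PP(O_1)$ has one Schubert cell for each weight, of dimension equal to its depth, and $\mathbb S\cap\PP(U_I)$ is the union of the cells indexed by $I$.

If $I$ omits $25$ or $34$, then it has at most one weight of each depth, and a comparison of dimensions gives $\PP(U_I)\subseteq\mathbb S$. If $I$ contains both, then $\mathbb S\cap\PP(U_I)$ has smaller dimension than $\PP(U_I)$. So $U_I$ meets the open orbit if and only if $25,34\in I$. Symmetrically, the span of the remaining weight vectors meets the open orbit if and only if $12,1345\notin I$. Both conditions hold exactly for the sets
\[
I(x,y)=\{\varnothing,45,35,25,34\}\cup\{\text{the first $x$ of }15,14,13\}\cup\{\text{the first $y$ of }24,23,2345\},
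\]
where $0\le x,y\le3$ and $y\ge x-1$. The last inequality holds because $24$ lies above $14$, and $23$ lies above $13$.

There are thirteen such sets. The only one giving a subspace stable under the Levi subgroup of type $D_4$ is $I(0,3)$, which consists of the labels not containing $1$. So there are twelve balanced subspaces, and for each of them $|x-y|\le2$.

We write $\mathcal F_j=\IC(O_j)$. Thus $\mathcal F_0$ is the skyscraper sheaf at $0$, and $\mathcal F_2=\C_V[16]$. By the Gysin sequence, the hard Lefschetz theorem and the table above, the cohomology of $O_1$ in degrees at most $10$ is one-dimensional in degrees $0$ and $6$, and zero otherwise. Hence the stalk of $\mathcal F_1$ at $0$ is one-dimensional in degrees $-11$ and $-5$, and zero otherwise. This proves the second assertion of Proposition~\ref{spinors}.

\begin{lem}\label{extdegrees}
A non-zero morphism $\mathcal F_i\to\mathcal F_j[k]$ with $k>0$ can exist only in the following cases: $|i-j|=1$ and $k\ge5$; $|i-j|=2$ and $k=16$; or $i=j=1$ and $k\ge6$. Moreover, restriction gives an isomorphism $\Hom(\mathcal F_1,\mathcal F_1[6])\cong H^6(O_1)$.
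\end{lem}

\begin{proof}
The space $\Hom(\mathcal F_i,\mathcal F_0[k])$ is dual to the degree $-k$ part of the stalk of $\mathcal F_i$ at $0$. Since the scalars contract $V$ to $0$, the space $\Hom(\mathcal F_2,\mathcal F_j[k])=H^{k-16}(V,\mathcal F_j)$ is the degree $k-16$ part of the stalk of $\mathcal F_j$ at $0$. With Verdier duality, this settles every case except $i=j=1$.

Let $\iota\colon\{0\}\to V$ be the inclusion. There is an exact sequence
\[
\Hom(\iota^*\mathcal F_1,\iota^!\mathcal F_1[k])\to\Hom(\mathcal F_1,\mathcal F_1[k])\to H^k(O_1)\to\Hom(\iota^*\mathcal F_1,\iota^!\mathcal F_1[k+1]).
\]
The complex $\iota^*\mathcal F_1$ lies in degrees at most $-5$, and $\iota^!\mathcal F_1$ in degrees at least $5$. So the outer terms vanish for $k\le8$, and the result follows.
\end{proof}

\begin{lem}\label{cohdegrees}
Let $U=U_{I(x,y)}$. Then $H_c^*(U,\mathcal F_0)$ lies in degree $0$, $H_c^*(U,\mathcal F_1)$ lies in degrees $2x-3$ and $2y-3$, and $H_c^*(U,\mathcal F_2)$ lies in degree $2x+2y-6$.
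\end{lem}

\begin{proof}
The first and last statements are clear, as $\dim U=5+x+y$. By Lemma~\ref{criterion}(i), for every upward-closed set $I$ the space $H_c^*(U_I,\mathcal F_1[-11])$ is two-dimensional and lies in even degrees. When $U_I=0$, these degrees are $0$ and $6$.

Suppose that $J$ is an upward-closed set obtained from $I$ by adding one weight, of depth $d$. Then $U_J\setminus U_I$ meets $\overline{O_1}$ in a copy of $\C^\times\times\C^d$, whose compactly supported cohomology is one-dimensional in degrees $2d+1$ and $2d+2$. By the long exact sequence and parity, passing from $I$ to $J$ replaces a class of degree $2d$ by one of degree $2d+2$. Adding the weights of $I(x,y)$ one at a time, we arrive at the degrees $8+2x$ and $8+2y$. Shifting by $11$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{spinors}]
Suppose that $V^+$ is balanced, so that $V^+=U_{I(x,y)}$ with $|x-y|\le2$. By Lemma~\ref{cohdegrees}, a degree of $H_c^*(V^+,\mathcal F_i)$ and a degree of $H_c^*(V^+,\mathcal F_j)$ differ by at most $3$ if $|i-j|=1$, by at most $6$ if $|i-j|=2$, and by at most $4$ if $i=j=1$. By Lemma~\ref{extdegrees}, $V^+$ is inert.

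For the converse, by Lemma~\ref{dense} we need only show that $U=U_{I(0,3)}$ is not inert. This subspace is a half-spin module for $\Spin_8$, and $Q=\mathbb S\cap\PP(U)$ is a smooth quadric of dimension six. Let $Q^\circ=O_1\cap U$, which is a $\C^\times$-bundle over $Q$.

The spaces $H^4(Q)$ and $H^6(Q)$ have dimensions one and two, so by the Gysin sequence $H^6(Q^\circ)$ is a non-zero quotient of $H^6(Q)$. As $Q$ is a Schubert variety, $H^6(\mathbb S)\to H^6(Q)$ is surjective. Hence there is a class $c\in H^6(O_1)$ with non-zero restriction to $Q^\circ$. By Poincar\'e duality, multiplication by $c$ is a non-zero map $H_c^8(Q^\circ)\to H_c^{14}(Q^\circ)$.

The stalk of $\mathcal F_1[-11]$ at $0$ lies in degrees $0$ and $6$, so $H_c^k(Q^\circ)\cong H_c^k(U,\mathcal F_1[-11])$ for $k\geq8$. By Lemma~\ref{extdegrees}, $c$ extends to a morphism $\mathcal F_1\to\mathcal F_1[6]$, and this morphism acts non-trivially on $H_c^*(U,\mathcal F_1)$.
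\end{proof}

\subsection{Proof of Proposition~\ref{diagrams}}

As there are finitely many orbits, every irreducible $G_t$-stable closed subvariety of $V$ is an orbit closure. So it suffices to find, in some submodule of $V$, an irreducible stable subvariety whose closure contains a stable subvariety of codimension one. In particular, a non-constant semi-invariant polynomial on a submodule gives a stable divisor. The proposition follows from the next two lemmas.

\begin{lem}
If $(\Gamma_\alpha,\alpha)$ is not of type M, S, P or E, then $V$ has a stable divisor.
\end{lem}

\begin{proof}
Suppose first that $\Gamma_\alpha$ is classical. The possibilities are as follows.
\begin{enumerate}
\item The pairs $(A_{2i-1},\alpha_i)$, $(C_3,\alpha_2)$ and $(C_n,\alpha_n)$, and $D_{2k}$ with a spin node marked. Here $V_\alpha$ is a space of square, symmetric, or even-sized skew-symmetric matrices. The determinant or the Pfaffian is a semi-invariant.
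\item The pairs $(B_n,\alpha_i)$ with $i<n$, and $(D_n,\alpha_i)$ with $i\le n-2$. Here $V_\alpha=\C^i\otimes F$, where $F$ is an orthogonal space of dimension at least three. Among the tensors $v\otimes w$ of rank one, those with $w$ isotropic form a divisor.
\item The pairs $(C_n,\alpha_i)$ with $2\le i\le n-2$. Here $V_\alpha=\C^i\otimes F$, where $F$ is a symplectic space of dimension at least four. A tensor of rank two determines a plane in $F$, and those for which this plane is isotropic form a divisor.
\end{enumerate}

Now suppose that $\Gamma_\alpha$ is exceptional. Each module in the following table has a semi-invariant of the stated degree~\cite{SK}. We list the modules up to automorphisms of the simple factors, and write $\Delta_m$ for a spin or half-spin module of $\Spin_m$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llc|llc}
Pair&$V_\alpha$&Degree&Pair&$V_\alpha$&Degree\\\hline
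$(E_6,\alpha_2)$&$\bigwedge^3\C^6$&4&$(E_8,\alpha_2)$&$\bigwedge^3\C^8$&16\\
$(E_6,\alpha_4)$&$\C^2\otimes\C^3\otimes\C^3$&12&$(E_8,\alpha_5)$&$\C^4\otimes\bigwedge^2\C^5$&40\\
$(E_7,\alpha_1)$&$\Delta_{12}$&4&$(E_8,\alpha_6)$&$\C^3\otimes\Delta_{10}$&12\\
$(E_7,\alpha_2)$&$\bigwedge^3\C^7$&7&$(E_8,\alpha_7)$&$\C^2\otimes\C^{27}$&12\\
$(E_7,\alpha_3)$&$\C^2\otimes\bigwedge^2\C^6$&12&$(E_8,\alpha_8)$&$\C^{56}$&4\\
$(E_7,\alpha_4)$&$\C^2\otimes\C^3\otimes\C^4$&12&$(F_4,\alpha_1)$&$\bigwedge_0^3\C^6$&4\\
$(E_7,\alpha_5)$&$\C^3\otimes\bigwedge^2\C^5$&15&$(F_4,\alpha_2)$&$\C^2\otimes S^2\C^3$&12\\
$(E_7,\alpha_6)$&$\C^2\otimes\Delta_{10}$&4&$(F_4,\alpha_4)$&$\Delta_7$&2\\
$(E_7,\alpha_7)$&$\C^{27}$&3&$(G_2,\alpha_2)$&$S^3\C^2$&4\\
$(E_8,\alpha_1)$&$\Delta_{14}$&8&&&
\end{tabular}
\end{center}

This leaves $(E_6,\alpha_3)$, $(E_6,\alpha_5)$, $(E_8,\alpha_3)$ and $(E_8,\alpha_4)$. In these cases $V_\alpha=R(\C^N)$ with $N\in\{5,7\}$, where $R(F)$ denotes either $\C^2\otimes\bigwedge^2F$ or $\C^2\otimes\C^3\otimes F$. If $\dim F=4$, then $R(F)$ has a semi-invariant: the discriminant of the Pfaffian of the pencil in the first case, and the hyperdeterminant in the second. In both cases, the elements lying in $R(F')$ for some proper subspace $F'\subset F$ form a subset of codimension three. So a general element of $R(F)$ determines $F$, as does a general element of each component of the zero set of the semi-invariant. Letting $F$ run over the four-dimensional subspaces of $\C^N$, we obtain a stable divisor.
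\end{proof}

\begin{lem}
Suppose that $\alpha\ne\beta$ are marked nodes, each of type M, S, P or E, and that $\Gamma_\alpha\cap\Gamma_\beta\neq\emptyset$. Then $V$ has a stable divisor.
\end{lem}

\begin{proof}
Both $\alpha$ and $\beta$ are joined to some component $K$ of the unmarked subdiagram. If $K$ is not of type $A$, then $\alpha$ and $\beta$ are both of type S or both of type E. In the first case, a component of $\Gamma$ has both a branch node and a double bond. In the second, it has two branch nodes or contains the affine diagram of $E_6$. Neither is possible, so $K$ is of type $A_{N-1}$ for some $N\ge2$.

If $\alpha$ and $\beta$ were both of type P, then a component of $\Gamma$ would have two branch nodes or a node of valency four. So we may assume that $\beta$ is of type M. We write $V_\beta=F\otimes\C^b$, where $\dim F=N$, $b\ge1$, and $K$ corresponds to $\SL(F)$. There are four possibilities for $V_\alpha$, and in each we find a stable divisor in $V_\alpha\oplus V_\beta$. Here $a\geq1$, and we impose no inequality between $a$, $b$ and $N$.
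\begin{enumerate}
\item Suppose that $V_\alpha=F^*\otimes\C^a$, which covers the case $N=2$. Among the pairs $(\lambda\otimes w,\,v\otimes w')$ of tensors of rank one, those with $\lambda(v)=0$ form a divisor.
\item Suppose that $V_\alpha=F\otimes\C^a$ and $N\ge3$. By symmetry we may assume that $a\ge b$. The nodes $\alpha$ and $\beta$ are joined to the same end of $K$, which is thus a branch node with arms of lengths at least $a$, $b$ and $N-2$. Hence $b=1$ or $N=3$. If $b=1$, then among the pairs $(v\otimes w,\,cv)$ with $v,w\neq0$ and $c\in\C$, those with $c=0$ form a divisor. Otherwise $N=3$ and $a\ge2$. A pair of tensors of ranks two and one then determines a plane and a line in $F$, and the pairs for which the line lies in the plane form a divisor.
\item Suppose that $V_\alpha=\bigwedge^2F$, with $N$ odd. An element $\omega$ of rank $N-1$ lies in $\bigwedge^2F'$ for a unique hyperplane $F'\subset F$. Among the pairs $(\omega,\,v\otimes w)$ with $v,w\neq0$, those with $v\in F'$ form a divisor.
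\item Suppose that $V_\alpha=\bigwedge^2F^*$, with $N$ odd. If $b\ge2$, consider the pairs $(\omega,y)$ with $y$ of rank two. Those for which $\omega$ vanishes on the plane in $F$ determined by $y$ form a divisor. If $b=1$, consider the pairs $(\omega,v)$ in which $\omega$ has rank $N-1$ and $v$ lies in its one-dimensional kernel. Those with $v=0$ form a divisor.\qedhere
\end{enumerate}
\end{proof}

\end{document}
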